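\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\scong}{\cong_s}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{A Short Proof that Conjugacy of Cellular Automata is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jalonen and Kari proved that no algorithm separates the following two kinds of pairs $(F,G)$ of one-dimensional one-sided cellular automata:
\begin{enumerate}[(i)]
\item those with $h(F)>h(G)$, where $h$ is the topological entropy, and
\item those with $h(F)=h(G)=0$ that are conjugate by a shift-commuting map.
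\end{enumerate}
We give a shorter proof, based on the second-order rule $(x,y)\mapsto(y,x+\sigma y)$. This rule stays invertible when the term $\sigma y$ is dropped in any set of cells, and a bound on its entropy can be read off the formula.

We also reprove their theorem for reversible two-dimensional automata, without using Meyerovitch's results on finite entropy.
\end{abstract}

\section{Introduction}

A cellular automaton is specified by a finite table, yet many questions about its behavior have no algorithmic answer. Nilpotency is undecidable already in dimension one \cite{AL74,Kari92}, and reversibility is undecidable in dimension two \cite{Kari94}. Hurd, Kari and Culik \cite{HKC92} deduced from the first of these results that topological entropy cannot be computed.

The conjugacy problem asks whether two given automata are the same as dynamical systems. Epperlein \cite{Epperlein17} showed it to be undecidable in dimension two and conjectured the same for dimension one. Jalonen and Kari \cite{JK18,JK20} confirmed the conjecture with the inseparability theorem stated in the abstract, and in \cite{JK20} they proved the same theorem for reversible two-dimensional automata. Later, Salo \cite{Salo20} proved conjugacy undecidable for reversible two-sided automata in dimension one, and Gajardo and Salo \cite{GS26} did so for conjugacy of an automaton with its inverse. These two papers simulate reversible Turing machines, and they neither separate entropies nor treat one-sided automata. The proofs in \cite{JK18,JK20} are the only ones of the inseparability theorems that we know.

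Section~\ref{sec:1d} contains our proof of the one-dimensional theorem. Its outline is that of Jalonen and Kari: an automaton with a spreading state switches a data track on and off, and if that automaton is nilpotent, an iterate on the data track gives the conjugacy. Most of the work in their proof concerns the data track. They use a Cartesian power of a three-state automaton from \cite{DMS03}, find its entropy by determining its trace subshift, and show by a case analysis that injectivity survives when some cells are switched off. We replace all of this with one linear rule in Fredkin's second-order form (see \cite{TM90}). Its inverse is a formula that holds whichever cells are switched off, and the entropy bound is a short induction. The induction takes place in a finite triangle, so the compactness argument of \cite{JK20} is not needed either. The only undecidability result used is the one they use, that of nilpotency.

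Section~\ref{sec:2d} treats the reversible two-dimensional theorem. Like \cite{JK20}, we move data along the paths of Kari's directed tiles \cite{Kari94}. In \cite{JK20} both automata of the pair may have positive entropy, and comparing them takes Meyerovitch's bound on the number of infinite paths together with his entropy computation \cite{Meyerovitch08}. Our second automaton always has entropy zero, so neither is needed.

\section{Preliminaries}

\subsection{Symbolic dynamics}

We write $\NN=\{0,1,\dots\}$, and $\MM$ stands for either $\NN$ or $\ZZ$. Intervals are intervals of integers. For a finite alphabet $A$, the set $A^{\MM^d}$ of \emph{configurations} carries the product topology and the \emph{shifts} $\sigma_u(c)_v=c_{u+v}$, $u\in\MM^d$. In dimension one, $\sigma=\sigma_1$, and $q^\omega$ is the configuration with the state $q$ in every cell. A configuration over a product alphabet is identified with the tuple of its \emph{tracks}.

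\subsection{Cellular automata}

A \emph{cellular automaton} is a continuous map $F:A^{\MM^d}\to A^{\MM^d}$ commuting with the shifts. Equivalently, it is given by a local rule \cite{Hedlund69}, and this is how it is presented to an algorithm. It is \emph{one-sided} if $\MM=\NN$, \emph{two-sided} if $\MM=\ZZ$, and \emph{reversible} if some cellular automaton is its inverse.

Let $\phi$ be a continuous map between the configuration spaces of $F$ and $G$ with $\phi F=G\phi$. Then $G$ is a \emph{factor} of $F$ if $\phi$ is surjective, $F$ is a \emph{subsystem} of $G$ if $\phi$ is injective, and the two are \emph{conjugate} if $\phi$ is bijective. We add the word \emph{strong} when $\phi$ commutes with the shifts, and write $F\scong G$ for strong conjugacy.

A \emph{trace} of length $t$ on a set of cells is the sequence of restrictions of $c,F(c),\dots,F^{t-1}(c)$ to that set, for some configuration $c$. If $N_F(k,t)$ counts the traces of length $t$ on $[0,k)^d$, the \emph{entropy} of $F$ is
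\[
h(F)=\sup_k\lim_{t\to\infty}\frac1t\log_2N_F(k,t).
\]
Passing to a factor or a subsystem does not increase entropy \cite{Kurka03}. In particular, conjugate automata have equal entropies.

Two disjoint sets are \emph{recursively inseparable} if no decidable set contains one of them and is disjoint from the other.

\section{One-dimensional one-sided cellular automata}

All rules in this section have the neighborhood $\{0,1\}$, so they act on both $A^\NN$ and $A^\ZZ$. The proofs are the same in the two cases.

\subsection{Spreading states}

Let $H:B^\MM\to B^\MM$ have the neighborhood $\{0,1\}$. A state $q$ is \emph{spreading} if $H(b)_i=q$ whenever $b_i=q$ or $b_{i+1}=q$. Such an automaton is \emph{nilpotent} if there is an $n\geq1$ with $H^n(b)=q^\omega$ for all $b$. This agrees with the other usual definitions of nilpotency \cite{CPY89}, and it depends only on the local rule, not on $\MM$.

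\begin{proposition}\label{prop:triangle}
If $H$ has a spreading state $q$ and is not nilpotent, then for every $t$ there is a configuration $b$ with $H^j(b)_i\neq q$ for all $i,j\in\NN$ such that $i+j\leq t$.
\end{proposition}
\begin{proof}
Take $b$ with $H^t(b)\neq q^\omega$, shifted so that $H^t(b)_0\neq q$. A state $q$ in cell $i$ at time $j$ would reach cell $0$ by time $i+j$ and stay there.
\end{proof}

\subsection{Example: A second-order rule}

Let $R=\ZZ/m\ZZ$. For a \emph{mask} $\mu\in\{0,1\}^\MM$ and $x,y\in R^\MM$, put
\[
T_\mu(x,y)=(y,\;x+\mu\cdot\sigma y),
\]
where sums and products are taken cell by cell. For every mask this is a bijection, with inverse $(x,y)\mapsto(y-\mu\cdot\sigma x,\;x)$. The zero mask gives the swap $S(x,y)=(y,x)$. Where the mask is $1$, information travels left at speed one:

\begin{proposition}\label{prop:signal}
Fix masks with $\mu^{(j)}_i=1$ for all $i,j\in\NN$ such that $i+j\leq t$. Apply $T_{\mu^{(0)}},T_{\mu^{(1)}},\dots$ in turn to $(0^\omega,y)$, where $y$ vanishes outside $[0,t)$. Then the states of cell $0$ at times $0,\dots,t-1$ determine $y$.
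\end{proposition}
\begin{proof}
Compare two choices of $y$ whose leftmost difference is in cell $s<t$. We claim that at each time $j\leq s$ the first tracks agree in all cells $i\leq s-j$, and the leftmost difference of the second tracks is in cell $s-j$. This holds for $j=0$. It passes from $j<s$ to $j+1$ because the new state of cell $i$ is $(y_i,\,x_i+\mu^{(j)}_iy_{i+1})$, where $(x,y)$ denotes the current tracks, and $\mu^{(j)}_{s-j-1}=1$. So the states of cell $0$ differ at time $s$.
\end{proof}

\section{One-dimensional case}\label{sec:1d}

We reduce from the following problem.

\begin{theorem}[\cite{AL74,Kari92}]\label{thm:nil}
No algorithm decides whether a given cellular automaton with the neighborhood $\{0,1\}$ and a spreading state is nilpotent.
\end{theorem}

The case $\MM=\NN$ of the next statement is the main theorem of \cite{JK18,JK20}.

\begin{theorem}\label{thm:main}
Let $\MM=\NN$ or $\MM=\ZZ$. Among pairs $(F,G)$ of one-dimensional cellular automata over $\MM$, the sets defined by the conditions
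\begin{enumerate}[(i)]
\item $h(F)>h(G)$, and
\item $F\scong G$ and $h(F)=h(G)=0$
\end{enumerate}
are recursively inseparable.
\end{theorem}

\begin{proof}
Let $H:B^\MM\to B^\MM$ be an instance of the problem in Theorem~\ref{thm:nil}, with spreading state $q$. Take $m=|B|+1$ and $R=\ZZ/m\ZZ$. For $b\in B^\MM$, write $T_b$ for the bijection $T_\mu$ whose mask is $0$ exactly in the cells where $b$ has the state $q$. For $a\in(R^2)^\MM$ and $b\in B^\MM$, define
\[
F(a,b)=(T_b\,a,\;Hb),\qquad G(a,b)=(Sa,\;Hb).
\]
These are cellular automata with the neighborhood $\{0,1\}$, and their rules are computable from that of $H$. It suffices to prove (i) when $H$ is not nilpotent and (ii) when it is.

\textbf{(i)} Let $H$ be non-nilpotent. Given $t$, take $b$ from Proposition~\ref{prop:triangle}. By Proposition~\ref{prop:signal}, the $m^t$ configurations $((0^\omega,y),b)$ with $y$ vanishing outside $[0,t)$ have distinct $F$-traces of length $t$ in cell $0$. On the other hand, a $G$-trace of length $t$ on $[0,k)$ depends only on $a_{[0,k)}$ and $b_{[0,k+t)}$, so $N_G(k,t)\leq m^{2k}|B|^{k+t}$. Hence
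\[
h(F)\geq\log_2m>\log_2|B|\geq h(G).
\]

\textbf{(ii)} Let $H^nb=q^\omega$ for all $b$. Put
\[
P_b=T_{H^{n-1}b}\cdots T_{Hb}\,T_b,\qquad \phi(a,b)=(P_b\,a,\;b).
\]
The first component of $\phi$ is that of $F^n$, so $\phi$ is continuous and commutes with the shift. It is bijective because every $P_b$ is. Since $T_{H^nb}=S$, we have $P_{Hb}T_b=SP_b$, and therefore
\[
\phi F(a,b)=(P_{Hb}T_b\,a,\;Hb)=(SP_b\,a,\;Hb)=G\phi(a,b).
\]
Thus $F\scong G$. Finally $G^{n+2}=G^n$, so $N_G(k,t)$ is bounded in $t$, and $h(F)=h(G)=0$.
\end{proof}

\begin{corollary}\label{cor:1d}
For one-sided and for two-sided one-dimensional cellular automata, the relations ``$F$ is conjugate to $G$'', ``$F$ is a factor of $G$'' and ``$F$ is a subsystem of $G$'' are undecidable, and so are their strong versions.
\end{corollary}
\begin{proof}
All six relations hold under condition (ii). Each of them implies $h(F)\leq h(G)$, and so fails under condition (i).
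\end{proof}

\section{Two-dimensional case}\label{sec:2d}

In this section the automata act on $\ZZ^2$. We build an automaton $G$ that moves isolated heads back and forth along paths, and an automaton $F$ that also rotates a belt of data along with each head. On a finite path the position of the head records how far the belt has turned, and this gives the conjugacy. On an infinite path the belt produces entropy.

Belts on Kari's paths appear in \cite{JK20}. Marking the territory of a head by arrows that point at it is a standard device, used for conjugacy problems in \cite{Salo20,GS26}. Our heads perform the rotor walk of \cite{PDDK96} on a path.

\subsection{Directed tiles}

A \emph{directed tile set} is a finite alphabet $D$ with a map $\delta:D\to\{(\pm1,0),(0,\pm1)\}$ and a local condition that says whether a configuration is \emph{valid} at a cell. A \emph{valid path} in $c\in D^{\ZZ^2}$ is a sequence of cells $v_0,v_1,\dots$, at each of which $c$ is valid, with $v_{i+1}=v_i+\delta(c_{v_i})$. We use two classical results, on which \cite{JK20} also rests.

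\begin{theorem}[\cite{Berger66,Kari94}]\label{thm:tiles}
It is undecidable whether a given finite set of Wang tiles can tile the plane. There is a directed tile set $K$ such that some configuration is valid at every cell, and every infinite valid path in every configuration covers arbitrarily large squares.
\end{theorem}

Given a Wang tile set $U$, let $D=K\times U$ as in \cite{Kari94}. Directions are taken from $K$, and a cell is valid when both tracks are valid there. No valid path returns to a cell, since repeating the loop would give an infinite valid path on finitely many cells. If $U$ tiles the plane, there is an infinite valid path. If it does not, the lengths of valid paths are bounded. Indeed, otherwise compactness gives an infinite valid path, and the squares it covers show that $U$ tiles the plane.

\subsection{Conjugacy of reversible two-dimensional automata}

Each state of our alphabet $A$ consists of a tile from $D$, a \emph{backward direction} in $\{(\pm1,0),(0,\pm1)\}$, a \emph{color} in $\{0,1\}$, a \emph{pointer bit} and a \emph{data bit}. Only the two bits will ever change.

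Draw an edge from $u$ to $v$ if the tiles are valid at $u$, the tile at $u$ is directed to $v$, the backward direction at $v$ leads to $u$, and the two cells have different colors. Each cell has at most one incoming and one outgoing edge, and there are no cycles, so the graph is a disjoint union of directed paths. We regard the data bit of a cell as lying on its outgoing edge, if it has one.

A cell with one edge \emph{points along} that edge. A cell with two edges points along the one selected by its pointer bit. An edge is \emph{active} if at least one of its endpoints points along it, and is a \emph{head} if both do. A \emph{zone} is a maximal path of active edges, and a cell is \emph{inner} if it has two active edges.

If a zone has a head, then all its cells point towards that head: going outwards, each further edge is active only because its far endpoint points along it. So the head is unique, and its position determines the pointers in the zone. A finite zone always has a head, because its $\ell+1$ cells point along its $\ell$ edges.

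For a color $\gamma$, let $\tau_\gamma$ be the permutation of the active edges that exchanges the two edges of every inner cell of color $\gamma$. This is a well-defined involution, since each edge has exactly one endpoint of color $\gamma$. Define two cellular automata:
\begin{itemize}
\item $G_\gamma$ flips the pointer bit of every inner cell of color $\gamma$ that is an endpoint of a head.
\item $F_\gamma$ does the same, and also moves the data bit of every active edge $e$ to $\tau_\gamma(e)$.
\end{itemize}
Suppose that $u$ is flipped, with head $\{u,v\}$ and other edge $\{u,w\}$. The cells $v$ and $w$ have the other color and keep pointing at $u$. So both edges stay active, and $\{u,w\}$ becomes the head. Hence $F_\gamma$ and $G_\gamma$ preserve the zones and move each head $e$ to $\tau_\gamma(e)$, and they are involutions. The automata
\[
F=F_1F_0,\qquad G=G_1G_0
\]
are therefore reversible, and they are computable from $U$. With $\pi=\tau_1\tau_0$, the automaton $G$ moves the heads by $\pi$, and $F$ moves the heads and the data by $\pi$.

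\begin{proposition}\label{prop:zero}
For every $U$ we have $h(G)=0$.
\end{proposition}
\begin{proof}
Apply $G_0$ and $G_1$ alternately, for $2t$ half-steps. A cell changes only when the head of its zone crosses it, and successive crossings go in opposite directions. After the first and the third crossing, the head is on the same edge and the same automaton is applied next. So if there is a third crossing, the motion is periodic from the first one on. Thus the times of the first three crossings determine the times of all of them. Each of these three times is one of $1,\dots,2t$ or is absent, so a single cell has at most $|A|(2t+1)^3$ traces of length $t$. Hence $N_G(k,t)\leq\big(|A|(2t+1)^3\big)^{k^2}$, a polynomial in $t$.
\end{proof}

\begin{theorem}\label{thm:2d}
The conditions (i) and (ii) of Theorem~\ref{thm:main} also define recursively inseparable sets of pairs of reversible two-dimensional cellular automata.
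\end{theorem}
\begin{proof}
By Theorem~\ref{thm:tiles} and Proposition~\ref{prop:zero}, it suffices to show that $h(F)>0$ if $U$ tiles the plane, and that $F\scong G$ otherwise.

\textbf{(i)} Let $U$ tile the plane, and take an infinite valid path $v_0,v_1,\dots$. Give $v_i$ the color $i\bmod2$. Let the backward direction at $v_{i+1}$ lead to $v_i$, and the one at $v_0$ to $v_1$, so that no edge enters $v_0$. Let each $v_i$ point along its outgoing edge $e_i$. The edges $e_0,e_1,\dots$ then form a zone, and $\pi(e_{2i+2})=\tau_1(e_{2i+1})=e_{2i}$. So at time $j$ the cell $v_0$ holds the data bit that started on $e_{2j}$. These bits are arbitrary, whence $h(F)\geq1$.

\textbf{(ii)} Let $U$ not tile the plane, so that the zones have bounded length. Number the edges of a zone $1,\dots,\ell$ in the direction of the path. On this zone $\tau_0$ and $\tau_1$ are $(1\,2)(3\,4)\cdots$ and $(2\,3)(4\,5)\cdots$ in some order, so $\pi$ is the $\ell$-cycle $(1\,3\,5\cdots6\,4\,2)$ or its inverse. Describe the contents of the zone by the $j\in\ZZ/\ell\ZZ$ for which the head is $\pi^j(1)$, and by the map $w$ that assigns to each edge its data bit. Then
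\[
F(j,w)=(j+1,\;w\pi^{-1}),\qquad G(j,w)=(j+1,\;w).
\]
Let $\phi$ act on every zone by $\phi(j,w)=(j,\;w\pi^j)$ and change nothing else. It is a bijection, and it is a cellular automaton because the zones are bounded. On each zone $\phi F(j,w)=(j+1,\;w\pi^j)=G\phi(j,w)$, and none of the three maps changes anything outside the zones. Thus $F\scong G$.
\end{proof}

The proof of Corollary~\ref{cor:1d} now gives the following.

\begin{corollary}
The six relations of Corollary~\ref{cor:1d} are undecidable for reversible two-dimensional cellular automata.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:2d} holds on $\ZZ^d$ for every $d\geq2$. Let $F$ and $G$ act independently on parallel planes. This preserves reversibility, strong conjugacy, zero entropy and positive entropy, and the proof uses nothing else.
\end{remark}

\section{Conclusion}

We have reproved both inseparability theorems of Jalonen and Kari. In each proof the two automata agree except on a data track, which they transform by bijections. In one case of the reduction, their difference can be undone by reading a bounded part of the other tracks. In the other case, one automaton carries arbitrary data to a fixed cell at a rate the other cannot match.

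In Theorem~\ref{thm:main} the data track is invertible, but the controlling automaton $H$ is not. So the proof does not settle the following question from \cite{JK20}, which to our knowledge is still open.

\begin{question}
Can an algorithm decide conjugacy, or strong conjugacy, of reversible cellular automata on $A^\NN$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL74}
S.~Aanderaa and H.~Lewis.
Linear sampling and the $\forall\exists\forall$ case of the decision problem.
\emph{J. Symbolic Logic}, 39:519--548, 1974.

\bibitem{Berger66}
R.~Berger.
The undecidability of the domino problem.
\emph{Mem. Amer. Math. Soc.}, 66, 1966.

\bibitem{CPY89}
K.~Culik II, J.~Pachl, and S.~Yu.
On the limit sets of cellular automata.
\emph{SIAM J. Comput.}, 18:831--842, 1989.

\bibitem{DMS03}
P.~Dartnell, A.~Maass, and F.~Schwartz.
Combinatorial constructions associated to the dynamics of one-sided cellular automata.
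\emph{Theoret. Comput. Sci.}, 304:485--497, 2003.

\bibitem{Epperlein17}
J.~Epperlein.
\emph{Topological Conjugacies Between Cellular Automata}.
PhD thesis, Technische Universit\"at Dresden, 2017.

\bibitem{GS26}
A.~Gajardo and V.~Salo.
Time-symmetry is undecidable for one-dimensional cellular automata.
arXiv:2612.11063, 2026.

\bibitem{Hedlund69}
G.~A. Hedlund.
Endomorphisms and automorphisms of the shift dynamical system.
\emph{Math. Systems Theory}, 3:320--375, 1969.

\bibitem{HKC92}
L.~P. Hurd, J.~Kari, and K.~Culik.
The topological entropy of cellular automata is uncomputable.
\emph{Ergodic Theory Dynam. Systems}, 12:255--265, 1992.

\bibitem{JK18}
J.~Jalonen and J.~Kari.
Conjugacy of one-dimensional one-sided cellular automata is undecidable.
In \emph{SOFSEM 2018}, LNCS 10706, pages 227--238. Springer, 2018.

\bibitem{JK20}
J.~Jalonen and J.~Kari.
On the conjugacy problem of cellular automata.
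\emph{Inform. and Comput.}, 274:104531, 2020.
Our comparisons refer to arXiv:1906.00796.

\bibitem{Kari92}
J.~Kari.
The nilpotency problem of one-dimensional cellular automata.
\emph{SIAM J. Comput.}, 21:571--586, 1992.

\bibitem{Kari94}
J.~Kari.
Reversibility and surjectivity problems of cellular automata.
\emph{J. Comput. System Sci.}, 48:149--182, 1994.

\bibitem{Kurka03}
P.~K\r{u}rka.
\emph{Topological and Symbolic Dynamics}.
Soci\'et\'e Math\'ematique de France, 2003.

\bibitem{Meyerovitch08}
T.~Meyerovitch.
Finite entropy for multidimensional cellular automata.
\emph{Ergodic Theory Dynam. Systems}, 28:1243--1260, 2008.

\bibitem{PDDK96}
V.~B. Priezzhev, D.~Dhar, A.~Dhar, and S.~Krishnamurthy.
Eulerian walkers as a model of self-organized criticality.
\emph{Phys. Rev. Lett.}, 77:5079--5082, 1996.

\bibitem{Salo20}
V.~Salo.
Conjugacy of reversible cellular automata and one-head machines.
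arXiv:2011.07827, 2020.

\bibitem{TM90}
T.~Toffoli and N.~Margolus.
Invertible cellular automata: a review.
\emph{Physica D}, 45:229--253, 1990.

\end{thebibliography}

\end{document}
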